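\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\NN{\mathcal{N}}
\def\e{\varepsilon}

\title{Optimal self-similar asymptotics and diffusive limits for linear kinetic equations: a time-doubling approach}
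\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cañizo, Mischler and Tassi showed that solutions of the BGK, nonlocal Fokker--Planck and fractional Fokker--Planck equations in the whole space approach the product of the velocity equilibrium and a solution of the (fractional) heat equation. We find the optimal rate in their theorem, for every $p\in[1,\infty]$ and every order $s\in(0,1]$. For $s=1$ the relative error in $L^p$ is exactly of order $t^{-1/2}$, as they conjectured. We also answer their question on general collision operators, whenever the velocity relaxes exponentially fast: self-similar behaviour at a given rate is equivalent to a weak diffusion limit at that rate together with a non-singularity condition. The applications include the linear Boltzmann equation and the critical tail $|v|^{-d-2}$.
\end{abstract}
\setcounter{tocdepth}{2}
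\tableofcontents

\section{Introduction}

This paper concerns the rate at which solutions of
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf=\L f,\qquad f(0,\cdot)=f_0,\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
become self-similar. The collision operator $\L$ generates a Markov semigroup $P_t$ on $L^1(\R^d_v)$, with an invariant probability density $F$. Writing $\rho f:=\int f\d v$, our first examples are the BGK, nonlocal Fokker--Planck and (fractional) Fokker--Planck operators
\begin{align}
\L f&=F\,\rho f-f,\tag{I}\\
\L f&=J*_vf-f+\div_v(vf),\tag{II}\\
\L f&=-(-\Delta_v)^sf+\div_v(vf).\tag{III}
\end{align}
In (II), $J$ is a probability density. In (I) we put $J:=F$, so that both cases can be discussed together. Throughout the paper,
\[
s\in(0,1],\qquad \nu\in(0,1],\quad \nu<2s,\qquad \gamma:=\frac{\nu}{2s},\qquad q:=\frac d{2s}\Big(1-\frac1p\Big),
\]
$\jap v:=(1+|v|^2)^{1/2}$, and $H_a$ is the stable density with Fourier transform $e^{-a|\xi|^{2s}}$.

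\begin{assumption}\label{ass:tail}
In cases \textup{(I)} and \textup{(II)} there is $a>0$ such that $\int|v|^{2s+\nu}|J-H_a|\d v<\infty$ and all moments of $J-H_a$ of integer order less than $2s+\nu$ vanish.
\end{assumption}

This is a pseudo-moment condition of the kind that is classical for sums of independent variables. It holds for every $\nu$ if $J=H_a$. For $s=1$ it says that $J$ is centred, with covariance $2a\,\mathrm{Id}$ and a finite moment of order $2+\nu$. For $s<1$ it holds for $J=c\jap v^{-d-2s}$ when $\nu\le2-2s$, because
\begin{equation}\label{eq:stabletail}
H_a(v)=a\,c_{d,s}|v|^{-d-2s}+O(|v|^{-d-4s})\qquad\text{as }|v|\to\infty,
\end{equation}
with $c_{d,s}>0$; see \cite{Kol}. The macroscopic equation associated with \eqref{eq:kin} is
\begin{equation}\label{eq:heat}
\partial_tu=-\kappa(-\Delta)^su,\quad u(0)=\rho f_0,\qquad
\kappa:=\begin{cases}a\,\Gamma(1+2s)&\text{in (I)},\\ a&\text{in (II)},\\ 1&\text{in (III)}.\end{cases}
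\end{equation}

Diffusion limits of \eqref{eq:kin} on bounded time intervals have a long history. We refer to \cite{BSS} for $s=1$, to \cite{MMM,JKO,Mel,CMTr} for $s<1$, and to \cite{BM} for rates. Decay of $f$ like $t^{-d/(4s)}$ in weighted $L^2$ spaces was obtained by hypocoercivity in \cite{BDMMS,BDL}, and pointwise bounds for Fokker--Planck operators in \cite{LWW}. In probability, the spectral method gives Berry--Esseen bounds for distribution functions of additive functionals \cite{Her,FHL}, and bounds for their densities when the state space is finite \cite{HL}.

The closest work is that of Cañizo, Mischler and Tassi \cite{CMT}. Using Wild sums and explicit formulas, they proved for (I)--(III) that $f-Fu$ is smaller than $t^{-q}$ by a power of $t$. Their exponents are recalled in Table \ref{tab}. They conjectured that the optimal exponent for $s=1$ is $1/2$, and they asked for a result under structural assumptions on $\L$. They also raised the cases of general kernels $J$, of $p<2$ in (III), of the critical tail $|v|^{-d-2}$, and of the linear Boltzmann equation. We treat each of these questions.

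We use the mixed norms $\norm f_{L^r_vL^p_x}:=\big\Vert\,\norm{f}_{L^p_x}\big\Vert_{L^r_v}$. For $r\le p$ they dominate the norms of $L^p_xL^r_v$, which are used in \cite{CMT} with $r=p$ in cases (I), (III) and $r=1$ in case (II). We set
\[
\NN(f_0):=\norm{\jap v^\nu f_0}_{L^1}+\norm{f_0}_{L^1_vL^p_x}+\norm{f_0}_{L^r_vL^p_x}.
\]

\begin{theorem}[Long-time behaviour]\label{thm:main}
Let $\L$ be one of \textup{(I)--(III)}, let Assumption \ref{ass:tail} hold, and let $p,r\in[1,\infty]$. If $r>1$, assume that $\jap v^\nu J\in L^r$ in cases \textup{(I)}, \textup{(II)}, and that $d(1-1/r)<1$ in case \textup{(II)}. There is a constant $C$, independent of $f_0$, such that
\begin{equation}\label{eq:main}
\norm{f(t)-Fu(t)}_{L^r_vL^p_x}\le C\,\NN(f_0)\,(1+t)^{-q-\frac{\nu}{2s}},\qquad t\ge0.
\end{equation}
\end{theorem}

The restriction on $r$ in case (II) cannot be removed; see Remark \ref{rmk:r}.

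\begin{theorem}[Optimality]\label{thm:opt}
In the setting of Theorem \ref{thm:main}, let $\norm\cdot$ be the norm of $L^r_vL^p_x$ or, if $r\le p$, that of $L^p_xL^r_v$.
\begin{enumerate}[(a)]
\item If $s>1/2$, then for every probability density $f_0$ with $|v|f_0\in L^1$,
\[
\liminf_{t\to\infty}\,t^{q+\frac1{2s}}\norm{f(t)-Fu(t)}>0.
\]
\item For all $s$ and $\nu$, and every function $\Lambda(t)\to\infty$, there is a probability density $f_0$ with $\NN(f_0)<\infty$ and
\[
\limsup_{t\to\infty}\,\Lambda(t)\,t^{q+\frac\nu{2s}}\norm{f(t)-Fu(t)}=\infty.
\]
\end{enumerate}
\end{theorem}

Applying \eqref{eq:main} to $\e^df_0(\e x,v)$ at time $t/\e^{2s}$ gives the following estimate.

\begin{corollary}[Diffusive limit]
Under the assumptions of Theorem \ref{thm:main}, let $\e\in(0,1]$ and let $f^\e$ solve $\e^{2s}\partial_tf^\e+\e v\cdot\nabla_xf^\e=\L f^\e$ with datum $f_0$. Then
\[
\norm{f^\e(t)-Fu(t)}_{L^r_vL^p_x}\le C\,\NN(f_0)\,\e^\nu\,t^{-q-\gamma},\qquad t>0.
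\]
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
\textbf{Equation}&\textbf{Order $s$}&\textbf{Exponent in \cite{CMT}}&\textbf{Here, all $p$}\\
\midrule
BGK, Gaussian $F$&$1$&$1/3$&$1/2$\\
BGK, stable $F$&$(1/2,1)$&$1/3$&$1/(2s)$\\
BGK, stable $F$&$(0,1/2]$&$(1-q(1-2s))/3$, if positive&$\nu/(2s)$\\
BGK, general $F$&$(0,1]$&at most $1/3$, conditional&$\nu/(2s)$\\
Nonlocal FP, Gaussian $J$&$1$&any number below $1/2$&$1/2$\\
Nonlocal FP, general $J$&$(0,1]$&not treated&$\nu/(2s)$\\
Fractional FP&$(0,1)$&$\frac\nu s\min\{\frac12,1-\frac1p\}$&$\nu/(2s)$\\
Linear Boltzmann&$1$&not treated&$1/2$\\
\bottomrule
\end{tabular}
\caption{Power of $t$ gained over $t^{-q}$. For (III) with $s=1$, the exponent $1/2$ is already in \cite{CMT}.}
\label{tab}
\end{table}

Theorem \ref{thm:main} comes from a result on general collision operators. Suppose only that $P_t$ describes the law of a Markov process $(V_t)$ with càdlàg paths, and put $X_t:=\int_0^tV_\sigma\d\sigma$. The solution of \eqref{eq:kin} is then the law of $(x_0+X_t,V_t)$ when $(x_0,V_0)$ has law $f_0$, and is extended linearly to signed data. We write $\E_w$ when $V_0=w$, and $\E_F$ when $V_0$ has law $F$. In the latter case, $\mu_t$ denotes the law of $X_t$. We consider two hypotheses.
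\begin{enumerate}
\item[(H1)] \emph{Spectral gap.} There are a weight $W\ge\jap v$ and $k,c,C>0$ such that $\int W^kF<\infty$ and, for all $w\in\R^d$ and $t\ge0$,
\[
\int W^k\d|P_t\delta_w-F|\le Ce^{-ct}W(w)^k,\qquad \sup_{\sigma\le1}\E_w|X_\sigma|^k\le CW(w)^k.
\]
\item[(H2)] \emph{Non-singularity.} For some $t>0$, when $V_0$ has law $F$, the law of $(V_0,X_t,V_t)$ is not singular with respect to Lebesgue measure on $\R^{3d}$.
\end{enumerate}
The first bound in (H1) is the usual conclusion of Harris's theorem for the space-homogeneous equation. When $k\ge1$ it implies the second, by Jensen's inequality.

Let $\G$ be $-\kappa(-\Delta)^s$ with $\kappa>0$ or, if $s=1$, any operator $\div(\Sigma\nabla\,\cdot)$ with $\Sigma$ constant and positive definite. Let $G_\tau$ be the kernel of $e^{\tau\G}$. To allow anomalous scalings, we call a pair of functions on $[1,\infty)$ \emph{admissible} if $\theta\ge1$ is nondecreasing, $\omega$ is nonincreasing with limit $0$, and
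\begin{equation}\label{eq:adm}
\theta(t)^{-\gamma}+\Big|\frac{\theta(2t)}{\theta(t)}-2\Big|\le C\omega(t),\qquad\omega(t)\le C\omega(2t).
\end{equation}
The main example is $\theta(t)=t$, $\omega(t)=t^{-\gamma}$.

\begin{theorem}[General collision operators]\label{thm:gen}
Assume \textup{(H1)} with $k>\nu$, and let $(\theta,\omega)$ be admissible. The following are equivalent.
\begin{enumerate}[(i)]
\item Hypothesis \textup{(H2)} holds, and
\begin{equation}\label{eq:weak}
\norm{(\mu_t-G_{\theta(t)})*G_{\theta(t)}}_{L^1}\le C\omega(t),\qquad t\ge1.
\end{equation}
\item For every $p\in[1,\infty]$ there is $C$ such that, for all $f_0$ and $t\ge1$,
\begin{equation}\label{eq:strong}
\norm{f(t)-F\,G_{\theta(t)}*\rho f_0}_{L^1_vL^p_x}\le C\,\theta(t)^{-q}\,\omega(t)\big(\norm{W^\nu f_0}_{L^1}+\norm{W^\nu f_0}_{L^1_vL^p_x}\big).
\end{equation}
\item Estimate \eqref{eq:strong} holds for $p=1$.
\end{enumerate}
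\end{theorem}

Condition \eqref{eq:weak} sees $\mu_t$ only at the macroscopic scale. In particular, suppose that $\theta\ge1$ is nondecreasing, that $\theta(2t)/\theta(t)\to2$, and that $\theta(t)^{-1/(2s)}X_t$ converges in law to $G_1$ at equilibrium. Then \eqref{eq:adm} and \eqref{eq:weak} hold for some $\omega$, since a bounded function $\eta(t)\to0$ is dominated by $\omega(t):=\sup_{\sigma\ge1}\eta(\sigma)\min\{1,\sigma/t\}$. Thus, under (H1) and (H2), a diffusion limit in law implies self-similar behaviour in every $L^p$. For light tails no limit needs to be assumed.

\begin{theorem}[Light tails]\label{thm:light}
Let $s=1$. Assume \textup{(H1)} with $k=2+\nu$, \textup{(H2)}, and $\int vF\d v=0$. Then
\[
\Sigma:=\frac12\int_0^\infty\E_F[V_0\otimes V_t+V_t\otimes V_0]\d t
\]
is positive definite, and \eqref{eq:strong} holds with $\G=\div(\Sigma\nabla\,\cdot)$, $\theta(t)=t$ and $\omega(t)=t^{-\nu/2}$. For every probability density $f_0$ with $Wf_0\in L^1$, the left side of \eqref{eq:strong} is at least $c\,t^{-q-1/2}$ for large $t$, with $c>0$.
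\end{theorem}

Hypothesis (H2) is automatic for scattering operators and for elliptic Fokker--Planck operators (Proposition \ref{prop:H2}). For these, the theorem involves only assumptions on the space-homogeneous equation. If $k=3$, the exact exponent is $1/2$.

\paragraph{Additional comments}
A spectral gap alone is not sufficient. The Gaussian process in $\R^2$ given by $\mathrm dV^1=-(V^1+V^2)\d t+\sqrt2\d B_t$, $\mathrm dV^2=V^1\d t$ satisfies (H1) for every $k$. However, $X^1_t=V_t^2-V_0^2$, so (H2) fails and nothing spreads in the first coordinate.

Assumption \ref{ass:tail} takes the place of the Berry--Esseen estimate that is assumed in \cite{CMT} for general $F$. Proposition \ref{prop:macro} gives a weaker condition on $J$, which is also necessary.

\paragraph{Strategy of the proof}
Let $S_t$ be the solution operator and $\Pi f:=F\rho f$, and take $\theta(t)=t$. By the semigroup property, the error $D_t:=S_t-G_t\Pi$ satisfies
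\[
D_{2t}=D_t^2+G_t(\Pi D_t+D_t\Pi).
\]
The terms linear in $D_t$ carry the factor $G_t$, so a weak estimate controls them. The quadratic term is harmless once $D_t$ is small at one scale. We obtain this smallness on functions of low spatial frequency, and show that high frequencies decay exponentially.

This is a renormalisation argument, related in spirit to Bergström's inductive proof of the Berry--Esseen theorem \cite{Ber} and to \cite{BKL}. Several auxiliary devices are known. These are the passage from non-singularity to a minorisation \cite{NN}, the extraction of smooth independent summands (see \cite{BC}), the martingale corrector \cite{Gor}, and the shifted positions $x+\tau v$ for (I) \cite{Mel} and $x+v$ for (III) \cite{CMTr}.

\paragraph{Perspectives}
We do not treat operators without a spectral gap, and our constants $C$ are not explicit. For $s\le1/2$ the exponent is optimal in the class $\NN(f_0)<\infty$. For stable equilibria and data with more moments, Theorem \ref{thm:main} then gives every $\gamma<1$, and we do not determine the behaviour at the endpoint.

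\paragraph{Plan of the paper}
Section \ref{sec:not} fixes notation. Theorems \ref{thm:gen}, \ref{thm:light} and \ref{thm:main} are proved in Sections \ref{sec:gen}, \ref{sec:light} and \ref{sec:models}, and the last of these also covers borderline tails. All lower bounds are proved in Section \ref{sec:opt}.

\section{Stochastic interpretation and notation}\label{sec:not}

A kernel $A(w;\mathrm dy,\mathrm dv)$ acts on densities by $Af(x,\mathrm dv):=\iint f(x-y,w)A(w;\mathrm dy,\mathrm dv)\d w$. The kernel of $S_t$ is the law of $(X_t,V_t)$ given $V_0=w$. We let $P_t$ act in $v$ only, and put $Q:=1-\Pi$. A measure in $x$ is identified with the corresponding convolution operator, and we omit the sign $*$. \emph{Such convolutions commute with all kernels.}

Let $A\ge0$ be a kernel whose velocity marginal $\bar A$ preserves $L^1(\R^d_v)$. Minkowski's inequality gives
\begin{equation}\label{eq:dom}
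\norm{Af}_{L^p_x}\le\bar A\big(\norm f_{L^p_x}\big)\qquad\text{for a.e. }v.
\end{equation}
In particular $S_t$ is a contraction of $L^1_vL^p_x$.

We write $\norm f_\alpha:=\norm{W^\alpha f}_{L^1}$, and $\norm A_{\alpha\to\alpha'}$ for the associated operator norms. For functions of $x$ alone, $\norm\cdot_0$ is the $L^1$ norm. The constants $c,C>0$ and those implicit in $\lesssim$ never depend on time or on the datum. By Hölder's inequality, (H1) remains true with $k$ replaced by any $\alpha\in(0,k]$. Hence, for such $\alpha$,
\begin{equation}\label{eq:gap}
\norm{P_tQ}_{\alpha\to\alpha}=\norm{QP_t}_{\alpha\to\alpha}\lesssim e^{-ct},\qquad\norm{S_t}_{\alpha\to\alpha}+\norm{\Pi}_{0\to\alpha}\lesssim1.
\end{equation}

The functions $\nabla^jG_1$ and $\G^jG_1$ belong to $L^1\cap L^\infty$. By scaling, and because $\min\{1,z\}\le z^\nu$, we have for all $\tau>0$
\begin{equation}\label{eq:G}
\norm{\G^jG_\tau}_{L^p}\lesssim\tau^{-q-j},\qquad\norm{G_\tau(\cdot-y)-G_\tau}_{L^p}\lesssim|y|^\nu\tau^{-q-\gamma}.
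\end{equation}
We record two elementary facts.

\begin{lemma}\label{lem:taylor}
Let $\beta>0$, and let $m$ be a finite signed measure whose moments of integer order less than $\beta$ vanish. Then $\norm{G_\tau m}_{L^1}\lesssim\tau^{-\beta/(2s)}\int|y|^\beta\d|m|$ for all $\tau>0$.
\end{lemma}
\begin{proof}
Let $j$ be the integer with $j<\beta\le j+1$. The Taylor polynomial of degree $j$ of $y\mapsto G_\tau(\cdot-y)$ is annihilated by $m$. The remainder has $L^1$ norm $\lesssim\min\{z^j,z^{j+1}\}\le z^\beta$, where $z=|y|\tau^{-1/(2s)}$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $n\ge2$, and let $\varpi>0$ be nonincreasing on $[1,\infty)$ with $\varpi(t)\lesssim\varpi(nt)$. If $\beta\ge0$ is bounded and $\beta(nt)\le o(1)\beta(t)+C\varpi(t)$ as $t\to\infty$, then $\beta\lesssim\varpi$.
\end{lemma}
\begin{proof}
The ratio $z=\beta/\varpi$ is locally bounded, and $z(nt)\le\frac12z(t)+C'$ for large $t$.
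\end{proof}

Finally, fix $\chi$ with $\widehat\chi\in C_c^\infty(\{|\xi|<2\})$ and $\widehat\chi=1$ for $|\xi|\le1$. We put $\chi_\delta(x):=\delta^d\chi(\delta x)$.

\section{General collision operators}\label{sec:gen}

In this section we assume (H1) with $k>\nu$ and fix an admissible pair. We write $\theta=\theta(t)$ and
\[
D_t:=S_t-G_\theta\Pi.
\]
By \eqref{eq:adm}, the function $\varpi=\theta^{-q}\omega$ satisfies $\varpi(t)\lesssim\varpi(2t)$. In particular $e^{-ct}\lesssim\theta^{-q}\omega$.

\subsection{Preliminary results}

\subsubsection{The smoothed error}

We first show that the position is nearly independent of the initial and final velocities at the macroscopic scale.

\begin{lemma}\label{lem:dec}
For all $t\ge0$ and $\tau>0$,
\[
\norm{G_\tau S_tQ}_{\nu\to0}\lesssim\tau^{-\gamma}+e^{-ct},\qquad\norm{G_\tau QS_t\Pi}_{0\to k-\nu}\lesssim\tau^{-\gamma}.
\]
\end{lemma}
\begin{proof}
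Write $t=n\sigma$, where $\sigma\in[1/2,1]$ if $t\ge1$, and $n=1$ otherwise. Put $S=S_\sigma$, $P=P_\sigma$ and $N=S-P$. For $0\le\alpha\le k-\nu$, \eqref{eq:G}, Hölder's inequality and (H1) give
\[
\norm{G_\tau N}_{\alpha+\nu\to\alpha}\lesssim\tau^{-\gamma}\sup_w\frac{\E_w\big[|X_\sigma|^\nu W(V_\sigma)^\alpha\big]}{W(w)^{\alpha+\nu}}\lesssim\tau^{-\gamma}.
\]
We telescope $S^n-P^n$ in both directions and use $QP^n\Pi=0$:
\begin{align*}
G_\tau S^nQ&=G_\tau P^nQ+\sum_{j=0}^{n-1}S^{n-1-j}(G_\tau N)(P^jQ),\\
G_\tau QS^n\Pi&=\sum_{j=0}^{n-1}(QP^j)(G_\tau N)(S^{n-1-j}\Pi).
\end{align*}
Take $\alpha=0$ in the first line and $\alpha=k-\nu>0$ in the second. By \eqref{eq:gap}, the $j$-th term of each sum is $\lesssim e^{-cj}\tau^{-\gamma}$.
\end{proof}

\begin{corollary}\label{cor:weak}
If \eqref{eq:weak} holds, then $\norm{G_\theta D_t}_{\nu\to0}\lesssim\omega(t)$, and $\norm{G_\theta D_t}_{\nu\to\nu}\to0$ as $t\to\infty$.
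\end{corollary}
\begin{proof}
Since $\Pi S_t\Pi=\mu_t\Pi$, we have $D_t=S_tQ+QS_t\Pi+(\mu_t-G_\theta)\Pi$. This gives the first claim. For the second, let $h:=\norm f_{L^1_x}$. By \eqref{eq:dom}, $\norm{G_\theta D_tf}_{L^1_x}\le P_th+F\int h$. We use the first claim on $\{W\le R\}$, and this bound with \eqref{eq:gap} on $\{W>R\}$, to get
\[
\norm{G_\theta D_t}_{\nu\to\nu}\lesssim R^\nu\omega(t)+\int_{W>R}W^\nu F\d v+e^{-ct}.
\]
Let $t\to\infty$ and then $R\to\infty$.
\end{proof}

\subsubsection{High frequencies}

\begin{lemma}\label{lem:minor}
Assume \textup{(H2)}. There are $t_0>0$, a probability density $\phi\in C_c^\infty(\R^d_x)$ and nonnegative kernels $B,R$ such that
\begin{equation}\label{eq:split}
S_{t_0}=\phi B+R,
\end{equation}
and the total mass $b(w)$ of $B(w;\cdot)$ satisfies $\int bF>0$.
\end{lemma}
\begin{proof}
Let $t_1$ be the time in (H2). Both $V_0$ and $V_{t_1}$ have law $F$, so the absolutely continuous part in (H2) is carried by $\{F(w)F(v)>0\}$. Hence there is a function $0\le h\le1$, with bounded support in $x$, such that
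\[
S_{t_1}(w;\mathrm dx,\mathrm dv)\ge h(w,x,v)\d x\,F(\mathrm dv),\qquad I:=\iiint h\,F(\mathrm dw)\d x\,F(\mathrm dv)>0.
\]
Setting $h=0$ for $w$ in an $F$-null set, we may assume that the inequality holds for all $w$.

Let $\mathcal H:=L^2(\mathrm dy\otimes F)$. For $\sigma>0$ and $g,g'\in\mathcal H$, define
\[
\Phi(g,x,g'):=\int g(y,z)\,g'(x-y-y',z')\,S_\sigma(z;\mathrm dy',\mathrm dz')\d y\,F(\mathrm dz).
\]
The Cauchy--Schwarz inequality and the invariance of $F$ give $|\Phi|\le\norm g_{\mathcal H}\norm{g'}_{\mathcal H}$. As translations are continuous in $\mathcal H$, $\Phi$ is jointly continuous. Put $g_w(y,z):=h(w,y,z)$, $g'_v(y,z):=h(z,y,v)$ and $t_0:=2t_1+\sigma$. By the Markov property,
\[
S_{t_0}(w;\mathrm dx,\mathrm dv)\ge\Phi(g_w,x,g'_v)\d x\,F(\mathrm dv).
\]
By (H1), the integral of $\Phi(g_w,x,g_v')$ against $F(\mathrm dw)\d x\,F(\mathrm dv)$ tends to $I^2$ as $\sigma\to\infty$. Fix $\sigma$ for which it is positive.

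Since $\mathcal H$ is separable, for $F$-a.e.\ $w_0$ the set $\{w:\norm{g_w-g_{w_0}}_{\mathcal H}<\e\}$ has positive $F$-measure for every $\e>0$. The same is true for $g'_v$. Choose such points $w_0,v_0$, and a point $x_0$, with $\Phi(g_{w_0},x_0,g'_{v_0})>0$. By continuity, $\Phi(g_w,x,g_v')\ge c$ for $w\in A$, $v\in A'$ and $x$ in a ball, where $F(A),F(A')>0$. Take $\phi$ supported in that ball and $B(w;\mathrm dx,\mathrm dv):=c'\mathbf 1_A(w)\,\delta_0(\mathrm dx)\,\mathbf 1_{A'}(v)F(\mathrm dv)$, with $c'>0$ small.
\end{proof}

\begin{lemma}\label{lem:high}
Assume \textup{(H2)}. For every $\delta>0$ and $p\in[1,\infty]$,
\[
\norm{(1-\chi_\delta)S_tf_0}_{L^1_vL^p_x}\lesssim e^{-ct}\big(\norm{f_0}_{L^1}+\norm{W^\nu f_0}_{L^1_vL^p_x}\big).
\]
If \eqref{eq:split} holds with $\inf b>0$, the weight $W^\nu$ can be omitted.
\end{lemma}
\begin{proof}
By contractivity it suffices to take $t=nt_0$. Define kernels $B_{n,j}\ge0$ by $(zB+R)^n=\sum_jz^jB_{n,j}$. Then $S_t=\sum_j\phi^jB_{n,j}$, and $\sum_jB_{n,j}$ is a Markov kernel.

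\emph{Terms with $j<\e n$.} Let $P=P_{t_0}$ and let $M:=P-\frac12\bar B$ be the velocity marginal of $\frac12B+R$. We claim that $M^n$ decays exponentially on $L^1(W^\nu\mathrm dv)$. We have $\Pi M\Pi=\vartheta\Pi$ with $\vartheta=1-\frac12\int bF<1$. So $(\Pi M)^i=\vartheta^{i-1}\Pi M$ has norm at most $1/4$ for some $i$. As $P^l\to\Pi$ in norm, $(P^lM)^i$ has norm at most $1/2$ for some $l$. The claim follows from $0\le M^{(l+1)i}\le(P^lM)^i$. If $\inf b>0$, then $M$ is already a strict contraction of $L^1(\mathrm dv)$.

Now $\sum_{j<\e n}B_{n,j}\le2^{\e n}(\frac12B+R)^n$. By \eqref{eq:dom}, these terms contribute at most
\[
(1+\norm\chi_{L^1})\,2^{\e n}\big\Vert M^n(\norm{f_0}_{L^p_x})\big\Vert_{L^1_v},
\]
which obeys the stated bound once $\e>0$ is fixed small enough.

\emph{Terms with $j\ge\e n$.} On $\{|\xi|\ge\delta\}$ we have $\sup|\widehat\phi|<1$. Therefore, for large $j$, the function $(1-\widehat\chi_\delta)\widehat\phi^{\,j}$ and its derivatives up to order $2d$ are bounded by $Ce^{-cj}|\widehat\phi|$. Fourier inversion gives $|(1-\chi_\delta)\phi^j|\lesssim e^{-cj}\jap x^{-2d}$. By Young's inequality, these terms contribute at most $Ce^{-c\e n}\norm{f_0}_{L^1}$.
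\end{proof}

\subsection{Main argument: low frequencies}

Let $\B_\delta$ be the space of those $f$ with $\norm f_\nu<\infty$ whose Fourier transform in $x$ vanishes for $|\xi|>\delta$, endowed with the norm $\norm\cdot_\nu$. It is invariant under $S_t$, $\Pi$ and convolutions, and $\chi_\delta f=f$ on $\B_\delta$.

\begin{proposition}\label{prop:low}
Assume \eqref{eq:weak}. There is $\delta>0$ such that, for every $p\in[1,\infty]$,
\[
\norm{D_tf}_{L^1_vL^p_x}\lesssim\theta^{-q}\omega(t)\norm f_\nu,\qquad f\in\B_\delta,\quad t\ge1.
\]
\end{proposition}
\begin{proof}
Squaring $S_t=G_\theta\Pi+D_t$ gives
\begin{equation}\label{eq:double}
D_{2t}=D_t^2+Z_t,\qquad Z_t:=G_\theta(\Pi D_t+D_t\Pi)+(G_{2\theta(t)}-G_{\theta(2t)})\Pi.
\end{equation}
By \eqref{eq:G} and \eqref{eq:adm},
\begin{equation}\label{eq:clock}
\norm{G_{2\theta(t)}-G_{\theta(2t)}}_{L^p}\lesssim\theta^{-q}\omega(t).
\end{equation}

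\emph{Step 1: convergence to zero.} Corollary \ref{cor:weak} and \eqref{eq:clock} show that
\[
\eta(t):=\norm{G_\theta D_t}_{\nu\to\nu}+\norm{Z_t}_{\nu\to\nu}\longrightarrow0.
\]
Since $\widehat G_1$ has no zeros and $\widehat\chi$ has compact support, Wiener's lemma gives $g\in L^1$ with $\chi=G_1*g$. Choose $t_*\ge1$ such that $(1+\norm g_{L^1})\eta(t)\le1/8$ for $t\ge t_*$, and set $\delta:=\theta(2t_*)^{-1/(2s)}$. Let $[A]$ denote the operator norm of $A$ on $\B_\delta$.

With $g_\delta(x):=\delta^dg(\delta x)$, scaling gives $\chi_\delta=g_\delta\,G_{\theta(2t_*)-\theta(t)}\,G_{\theta(t)}$ for $t\le2t_*$, where $G_0$ is the identity. Hence
\[
[D_t]\le\norm{\chi_\delta D_t}_{\nu\to\nu}\le\norm g_{L^1}\eta(t)\le\tfrac14\qquad\text{for }t\in[t_*,2t_*].
\]
By \eqref{eq:double}, $[D_{2t}]\le[D_t]^2+\eta(t)$. By induction, $[D_t]\le1/4$ for all $t\ge t_*$. It follows that $\limsup\,[D_t]\le\frac14\limsup\,[D_t]$, so $[D_t]\to0$.

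\emph{Step 2: the rate.} Let $\beta_p(t)$ be the norm of $D_t\colon\B_\delta\to L^1_vL^p_x$. It is at most $2\norm{\chi_\delta}_{L^p}$. From \eqref{eq:double}, Corollary \ref{cor:weak} and \eqref{eq:clock},
\[
\beta_1(2t)\le[D_t]\,\beta_1(t)+C\omega(t),
\]
so $\beta_1\lesssim\omega$ by Lemma \ref{lem:rec}. For general $p$, Young's inequality in \eqref{eq:double} now gives
\[
\beta_p(2t)\le[D_t]\,\beta_p(t)+C\norm{G_\theta}_{L^p}\beta_1(t)+C\theta^{-q}\omega(t)\le[D_t]\,\beta_p(t)+C'\theta^{-q}\omega(t).
\]
A second application of Lemma \ref{lem:rec} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Assume (i) and take $\delta$ from Proposition \ref{prop:low}. We write
\[
D_tf_0=D_t\chi_{\delta/2}f_0+(1-\chi_{\delta/2})S_tf_0-(1-\chi_{\delta/2})G_\theta\Pi f_0.
\]
Since $\chi_{\delta/2}f_0\in\B_\delta$, Proposition \ref{prop:low} bounds the first term. Lemma \ref{lem:high} bounds the second. For the third, $\int\chi=1$ and \eqref{eq:G} give $\norm{(1-\chi_{\delta/2})G_\theta}_{L^p}\lesssim\theta^{-q-\gamma}\lesssim\theta^{-q}\omega$. This proves (ii), which contains (iii). Note that if \eqref{eq:split} holds with $\inf b>0$, the last norm in \eqref{eq:strong} needs no weight.

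Assume (iii). Taking $f_0=G_\theta(x)F(v)$ and integrating in $v$ gives \eqref{eq:weak}. Next let $\Gamma_t$ be the law of $(V_0,X_t,V_t)$ at equilibrium, minus $F\otimes G_\theta\otimes F$. Apply (iii) to $f_0=g(x)\mathbf 1_A(v)F(v)$ and let $g$ tend to $\delta_0$. This shows that $\Gamma_t(A\times\cdot)$ has total variation at most $C\omega(t)\int_AW^\nu F$. Summing over partitions of $\R^d$, we find that $\Gamma_t$ has total variation $O(\omega(t))$. This is less than $2$ for large $t$, which gives (H2). \qed

\section{Equilibria with light tails}\label{sec:light}

\subsection{Proof of the upper bound in Theorem \ref{thm:light}}

Let $\zeta(w):=\int_0^\infty\E_wV_t\d t$. Since $F$ is centred, (H1) gives $|\E_wV_t|\lesssim e^{-ct}W(w)$. Hence $|\zeta|\lesssim W$, and the integral defining $\Sigma$ converges. Put
\[
Y_t:=X_t+\zeta(V_t)-\zeta(V_0).
\]
The Markov property gives $\E_wY_t=0$. So at equilibrium $Y$ is a square integrable martingale with stationary increments, and its covariance is linear in $t$. Moreover $Y_t-X_t$ is bounded in $L^2$, and $t^{-1}\E_F[X_t\otimes X_t]\to2\Sigma$. Therefore
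\begin{equation}\label{eq:cov}
\E_F[Y_t\otimes Y_t]=2t\Sigma.
\end{equation}
If $\xi\cdot\Sigma\xi=0$ for some $\xi\ne0$, then $\xi\cdot X_t=\xi\cdot(\zeta(V_0)-\zeta(V_t))$ almost surely, for every $t$. This contradicts (H2), so $\Sigma$ is positive definite.

By Theorem \ref{thm:gen}, it remains to prove \eqref{eq:weak}. Write $t=n\sigma$ with $\sigma\in[1/2,1]$, and define
\[
\Theta f(x):=\int f(x-\zeta(v),v)\d v,\qquad E:=\Theta S_\sigma-G_\sigma\Theta.
\]
Then $Ef=\int e_w*f(\cdot,w)\d w$, where $e_w$ is the law of $\zeta(w)+Y_\sigma$ given $V_0=w$, minus $G_\sigma(\cdot-\zeta(w))$. Each $e_w$ has zero mass and zero mean, and $\int|y|^\beta\d|e_w|\lesssim W(w)^\beta$ for $\beta=2$ and $\beta=2+\nu$. By \eqref{eq:cov} and $\E_wY_\sigma=0$, the second moments of $\int e_wF(\mathrm dw)$ vanish as well. Lemma \ref{lem:taylor} gives
\[
\norm{G_\tau E}_{2\to0}\lesssim\tau^{-1},\qquad\norm{G_\tau E\Pi}_{0\to0}\lesssim\tau^{-1-\gamma}.
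\]
Since $k-\nu=2$, Lemma \ref{lem:dec} yields, uniformly in $j\ge0$,
\[
\norm{G_tES_{j\sigma}\Pi}_{0\to0}\le\norm{G_tE\Pi}_{0\to0}+\norm{G_{t/2}E}_{2\to0}\norm{G_{t/2}QS_{j\sigma}\Pi}_{0\to2}\lesssim t^{-1-\gamma}.
\]
We insert this in the telescoping sum $\Theta S_t-G_t\Theta=\sum_{j<n}G_{(n-1-j)\sigma}ES_{j\sigma}$ and obtain
\[
\norm{G_t(\Theta S_t-G_t\Theta)\Pi}_{0\to0}\lesssim t^{-\gamma}.
\]
By \eqref{eq:G}, $\norm{G_t(\Theta-\rho)}_{\nu\to0}\lesssim t^{-\gamma}$, so we may replace $\Theta$ by $\rho$. As $\rho S_t\Pi=\mu_t\rho$, the resulting bound is \eqref{eq:weak}. \qed

\subsection{Scattering and Fokker--Planck operators}

\begin{proposition}\label{prop:H2}
Hypothesis \textup{(H2)} holds in each of the following cases:
\begin{enumerate}[(a)]
\item $\L f(v)=\int K(v,w)f(w)\d w-\lambda(v)f(v)$, with $K\ge0$ and $\lambda(w)=\int K(v,w)\d v\in(0,\infty)$;
\item $\L f=\div_v(A(v)\nabla_vf+a(v)f)$, with smooth coefficients and $A$ symmetric positive definite.
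\end{enumerate}
\end{proposition}
\begin{proof}
In (a), with positive probability there are exactly two jumps in $[0,1]$. Given their times $t_1<t_2$, the three successive velocities $(w,v_1,v_2)$ have a joint density. The vector
\[
(V_0,X_1,V_1)=\big(w,\ t_1w+(t_2-t_1)v_1+(1-t_2)v_2,\ v_2\big)
\]
is their image under an invertible linear map. In (b), $[\partial_{v_i},v\cdot\nabla_x]=\partial_{x_i}$, so $\partial_t+v\cdot\nabla_x-\L$ is hypoelliptic by Hörmander's theorem \cite{Hor}. Thus $S_t(w;\cdot)$ has a density for $t>0$.
\end{proof}

\begin{corollary}[Linear Boltzmann equation]
Let $d\ge2$, and let $\L$ be the linear Boltzmann operator with a centred Maxwellian background and collision kernel $|v-v_*|^\beta\mathsf b(\cos\vartheta)$. Assume $\beta\in[0,1]$ and $0<\inf\mathsf b\le\sup\mathsf b<\infty$. Then Theorem \ref{thm:light} applies with $W=\jap v$ and $\nu=1$.
\end{corollary}
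\begin{proof}
We use Harris's theorem \cite{HM}, as is standard for this operator; see \cite{CCEY}. It gives the first bound in (H1) provided that $\L^*W^k\le C-cW^k$ and that, for $w$ in any sublevel set of $W$, the measures $P_1\delta_w$ have a common nonzero lower bound.

By Carleman's representation, $\L$ has the form (a), with $\lambda$ locally bounded and $K$ bounded below by a positive constant on each compact set. This gives (H2). Keeping only paths with one jump, it also gives the lower bound on $P_1\delta_w$. Finally, the velocity $w'$ after a collision satisfies $|w'|/|w|\to\cos(\vartheta/2)$ as $|w|\to\infty$. By dominated convergence,
\[
\jap w^{-3-\beta}\L^*\jap w^3\longrightarrow\int_{\mathbb S^{d-1}}\mathsf b\,\big(\cos^3(\vartheta/2)-1\big)<0,
\]
which gives the drift condition with $k=3$.
\end{proof}

\section{The BGK, nonlocal and fractional Fokker--Planck equations}\label{sec:models}

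In case (I), the velocity is redrawn from $F$ at the times of a Poisson process of rate one. In cases (II) and (III), $\mathrm dV_t=-V_t\d t+\mathrm dL_t$, where $L$ is a compound Poisson process with jump law $J$, or a stable process.

Put $\bar J:=\int_0^\infty e^{-\tau}\tau^{-d}F(\cdot/\tau)\d\tau$ in case (I) and $\bar J:=J$ in case (II). We define an operator acting in $x$ by
\[
\A:=\bar J-1\quad\text{in (I), (II)},\qquad\A:=-(-\Delta)^s\quad\text{in (III)}.
\]
In this section $W=\jap v$. We assume that there is $k\in(\nu,2s)$ such that $\int|v|^kJ<\infty$ in cases (I), (II). Under Assumption \ref{ass:tail}, and in case (III), any $k\in(\nu,2s)$ will do.

\subsection{Preliminary results}

The spectral gap below is well known in most cases; see for instance \cite{Tas}. We include a short proof.

\begin{lemma}\label{lem:models}
In cases \textup{(I)--(III)}, hypotheses \textup{(H1)} and \textup{(H2)} hold, and \eqref{eq:split} holds with $\inf b>0$.
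\end{lemma}
\begin{proof}
In cases (I), (II), let $t_i$ be the jump times and $y_i$ the corresponding samples from $J$. For $\sigma\le1$ we have $|X_\sigma|\le|w|+\sum_{t_i\le1}|y_i|$. In case (III), $X_\sigma-(1-e^{-\sigma})w$ is stable with bounded scale. This gives the second bound in (H1).

\emph{Case (I).} We have $P_t\delta_w-F=e^{-t}(\delta_w-F)$, and Proposition \ref{prop:H2} gives (H2). Since $P_1\delta_w\ge(1-e^{-1})F$, the splitting $S_{t_0+1}=\phi BS_1+RS_1$ has $\inf b>0$.

\emph{Cases (II), (III).} Let $U_t:=\int_0^te^{-\sigma}\d L_\sigma$. Then $P_t\delta_w$ is the law of $e^{-t}w+U_t$, and $F$ is the law of $U_\infty$. The family $(|U_t|^k)_{t\le\infty}$ is uniformly integrable. Indeed, in (II) $|U_t|\le\sum_ie^{-t_i}|y_i|$, which has a finite $k$-th moment, and in (III) $U_t$ is stable with bounded scale.

The law of $U_\sigma$ has an absolutely continuous part of mass at least $1-e^{-\sigma}$. For $t\ge\sigma$, both $e^{-t}w+U_t$ and $U_\infty$ are obtained by adding to $U_\sigma$ a variable independent of it. Their difference tends to $0$ in probability. By continuity of translations in $L^1$, and since $\sigma$ is arbitrary, $P_t\delta_w\to F$ in total variation, locally uniformly in $w$. By uniform integrability, the same holds with the weight $\jap v^k$.

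For large $|w|$ we use $\int\jap v^k\d(P_t\delta_w+F)\lesssim1+e^{-kt}|w|^k$. Together these facts give a time $T$ such that
\[
\int\jap v^k\d|P_T\delta_w-F|\le\tfrac12\jap w^k\qquad\text{for all }w.
\]
Since $P_{nT}-\Pi=(P_T-\Pi)^n$, (H1) follows.

In case (II), given exactly two jump times in $[0,1]$, $(V_0,X_1,V_1)$ is an invertible linear function of $(V_0,y_1,y_2)$. In case (III), the Fourier transform of $S_1(w;\cdot)$ has modulus
\[
\exp\Big(-\int_0^1|(1-e^{-\sigma})\xi+e^{-\sigma}\eta|^{2s}\d\sigma\Big)\le e^{-c|(\xi,\eta)|^{2s}},
\]
by homogeneity, and so it is integrable. This proves (H2). Finally, all the measures $S_{t_0}(w;\cdot)$ are translates of one another. Translating $B(w_0;\cdot)$, for one $w_0$ with $b(w_0)>0$, gives a splitting with $b$ constant.
\end{proof}

The problem now reduces to a comparison of $\A$ and $\G$. We set
\[
\mathcal E(t):=\norm{(t\A-\theta(t)\G)\,G_{\theta(t)}}_{L^1}.
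\]

\begin{proposition}\label{prop:macro}
Let $(\theta,\omega)$ be admissible. If $\mathcal E\lesssim\omega$, then for all $p\in[1,\infty]$ and $t\ge1$,
\begin{equation}\label{eq:r1}
\norm{D_tf_0}_{L^1_vL^p_x}\lesssim\theta^{-q}\omega(t)\big(\norm{\jap v^\nu f_0}_{L^1}+\norm{f_0}_{L^1_vL^p_x}\big).
\end{equation}
Conversely, if $\theta(t)=t$ and \eqref{eq:r1} holds for $p=1$, then $\mathcal E\lesssim\omega$.
\end{proposition}
\begin{proof}
We work at equilibrium. In case (I), let $m_t$ be the law of $X_t+\mathsf tV_t$, with $\mathsf t$ an independent standard exponential variable, and let $\tilde m_t:=\mu_t$. In cases (II), (III), let $m_t=\tilde m_t$ be the law of $X_t+V_t=V_0+L_t$. Then
\[
\partial_tm_t=\A\tilde m_t.
\]
This is clear in (II), (III). In (I), let $f$ be the law of $(X_t,V_t)$. Its Fourier transform in $x$ solves $\partial_t\widehat f=-(1+i\xi\cdot v)\widehat f+F\widehat\mu_t$, and we divide by $1+i\xi\cdot v$ and integrate in $v$. For constants $\tau,\lambda$ and for $\lambda\sigma<\tau$, it follows that
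\begin{equation}\label{eq:duh}
\partial_\sigma(G_{\tau-\lambda\sigma}m_\sigma)=G_{\tau-\lambda\sigma}\big[(\A-\lambda\G)\tilde m_\sigma+\lambda\G(\tilde m_\sigma-m_\sigma)\big].
\end{equation}

Since $\int|v|^\nu F<\infty$, \eqref{eq:G} gives $\norm{G_{\theta/2}(m_\sigma-\mu_\sigma)}_{L^1}\lesssim\theta^{-\gamma}$, uniformly in $\sigma\ge0$. Hence $\norm{\G G_\theta(\tilde m_\sigma-m_\sigma)}_{L^1}\lesssim\theta^{-1-\gamma}$. We integrate \eqref{eq:duh} over $[0,t]$, with $\tau=2\theta$ and $\lambda=\theta/t$, and get
\[
\norm{G_\theta m_t-G_{2\theta}m_0}_{L^1}\le\mathcal E(t)+C\theta^{-\gamma}.
\]
Replacing $m_t$ by $\mu_t$ and $m_0$ by $\mu_0=\delta_0$ costs $C\theta^{-\gamma}$. So \eqref{eq:weak} holds. Theorem \ref{thm:gen} and Lemma \ref{lem:models} give \eqref{eq:r1}, with no weight in the last norm because $\inf b>0$.

For the converse, \eqref{eq:r1} and \eqref{eq:G} show that $m_\sigma$ and $\tilde m_\sigma$ equal $G_\sigma+O(\omega(\sigma))$ in total variation. Put $\beta(t):=\mathcal E(t)/t=\norm{(\A-\G)G_t}_{L^1}$, which is bounded on $[1,\infty)$. Integrating \eqref{eq:duh} over $[t,2t]$, with $\tau=3t$ and $\lambda=1$, gives
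\[
t\beta(3t)\lesssim\omega(t)+t\,\omega(t)\beta(t).
\]
Lemma \ref{lem:rec} yields $\beta(t)\lesssim\omega(t)/t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\theta(t)=t$ and $\omega(t)=t^{-\gamma}$, and normalise $\NN(f_0)=1$. On bounded time intervals $P_t$ is bounded on $L^1\cap L^r$, and $F\in L^r$ as we shall see. By \eqref{eq:dom}, it therefore suffices to consider $t\ge2$.

\emph{Step 1: $r=1$.} In case (III), $\mathcal E=0$. In the other cases, let $\mathcal E_J(\tau):=\tau\norm{(J-H_a)G_\tau}_{L^1}$ for $\tau>0$. Lemma \ref{lem:taylor} gives $\mathcal E_J(\tau)\lesssim\tau^{-\gamma}$. Also, by \eqref{eq:G},
\[
\norm{(G_\sigma-1-\sigma\G)G_t}_{L^1}\lesssim\sigma^2t^{-2}\qquad\text{for all }\sigma>0.
\]
In case (II) we have $H_a=G_1$. In case (I), $\tau^{-d}H_a(\cdot/\tau)=G_{\sigma(\tau)}$ with $\sigma(\tau)=a\tau^{2s}/\kappa$, and $\int_0^\infty e^{-\tau}\sigma(\tau)\d\tau=1$ by the choice of $\kappa$. By scaling,
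\begin{equation}\label{eq:EJ}
\mathcal E(t)\le\mathcal E_J(t)+\frac Ct\ \text{ in (II)},\qquad
\mathcal E(t)\le\int_0^\infty e^{-\tau}\tau^{2s}\mathcal E_J(t\tau^{-2s})\d\tau+\frac Ct\ \text{ in (I)}.
\end{equation}
Thus $\mathcal E(t)\lesssim t^{-\gamma}$, and Proposition \ref{prop:macro} applies.

\emph{Step 2: $r>1$ in cases (I), (II).} Set
\begin{align*}
\L^+f&:=F\rho f,&T_\sigma f&:=f(x-\sigma v,v)&&\text{in (I)},\\
\L^+f&:=J*_vf,&T_\sigma f&:=e^{d\sigma}f(x-(e^\sigma-1)v,e^\sigma v)&&\text{in (II)}.
\end{align*}
The operator $\L^+$ is bounded from $L^1_vL^p_x$ to $L^r_vL^p_x$, and $g:=\L^+F$ satisfies $\jap v^\nu g\in L^r$. The norm of $e^{-\sigma}T_\sigma$ on $L^r_vL^p_x$ is $e^{-c\sigma}$, with $c=1$ in (I) and $c=1-d(1-1/r)>0$ in (II). Duhamel's formula reads
\begin{equation}\label{eq:mild}
f(t)=e^{-t}T_tf_0+\int_0^te^{-\sigma}T_\sigma\L^+f(t-\sigma)\d\sigma,\qquad F=\int_0^\infty e^{-\sigma}T_\sigma g\d\sigma.
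\end{equation}
In particular $F\in L^r$. In $f(t)-Fu(t)$, the term $e^{-t}T_tf_0$ and the contributions of $\sigma\ge t/2$ are exponentially small. For $\sigma\le t/2$ we write $T_\sigma\L^+f(t-\sigma)-u(t)T_\sigma g$ as
\[
T_\sigma\L^+D_{t-\sigma}f_0+T_\sigma\big(g\,[u(t-\sigma)-u(t)]\big)+\big[T_\sigma(g\,u(t))-u(t)T_\sigma g\big].
\]
Multiply by $e^{-\sigma}$. By Step 1 and \eqref{eq:G}, the three terms are then bounded in $L^r_vL^p_x$ by $Ce^{-c\sigma}$ times
\[
t^{-q-\gamma},\qquad\sigma\,t^{-q-1},\qquad(1+\sigma)\norm{|v|^\nu g}_{L^r}\,t^{-q-\gamma},
\]
respectively. For the last term in case (II), we used $|(e^\sigma-1)v|\le|e^\sigma v|$. Integrating in $\sigma$ gives \eqref{eq:main}.

\emph{Step 3: $r>1$ in case (III).} Here $F$ is bounded, and
\[
D_tf_0=S_1D_{t-1}f_0+F[u(t-1)-u(t)]+(S_1-P_1)(Fu(t-1)).
\]
Since $P_1$ maps $L^1$ to $L^r$, Step 1 and \eqref{eq:dom} bound the first term. The second is $O(t^{-q-1})$. By \eqref{eq:G}, the $L^p_x$ norm of the third is at most $Ct^{-q-\gamma}h(v)$, where $h(v)\d v:=\E_F[|X_1|^\nu;V_1\in\mathrm dv]$.

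It remains to show that $h\in L^1\cap L^\infty$. Split $L$ into two independent stable processes with the same law. Then
\[
(X_1,V_1)=\big((1-e^{-1})V_0,e^{-1}V_0\big)+(X',V')+(X'',V''),
\]
with independent summands, where $V'$ and $V''$ have bounded densities. We have $|X_1|^\nu\le|V_0|^\nu+|X'|^\nu+|X''|^\nu$. Each term on the right is integrable. For each, we condition on the summand that determines it and on one more, leaving $V'$ or $V''$ free. This shows that $h$ is bounded. \qed

\begin{remark}\label{rmk:r}
In case (II) with $J$ Gaussian, $g$ is positive and continuous. So \eqref{eq:mild} gives $F(v)\gtrsim\int_0^{\log(1/|v|)}e^{(d-1)\sigma}\d\sigma$ near $0$. Hence $F\notin L^r$ when $d(1-1/r)\ge1$, and \eqref{eq:main} cannot hold for such $r$.
\end{remark}

\subsection{Extension to borderline tails}

\begin{theorem}
Consider case \textup{(I)} or \textup{(II)} with $J$ even. Let $p\in[1,\infty]$, $\jap v^\nu f_0\in L^1$ and $f_0\in L^1_vL^p_x$.
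\begin{enumerate}[(a)]
\item Suppose that $s<1$ and $J(v)\sim a\,c_{d,s}|v|^{-d-2s}$ at infinity, or that $s=1$ and $J$ has covariance $2a\,\mathrm{Id}$. Then $t^q\norm{f(t)-Fu(t)}_{L^1_vL^p_x}\to0$, with $u$ as in \eqref{eq:heat}.
\item Suppose that $J(v)=c_0|v|^{-d-2}+O(|v|^{-d-2-\e})$ at infinity, with $c_0,\e>0$. Take $s=1$ and $\G=\kappa\Delta$, where $\kappa=c_0|\mathbb S^{d-1}|/(2d)$ in \textup{(I)} and $\kappa=c_0|\mathbb S^{d-1}|/(4d)$ in \textup{(II)}. Then
\[
\norm{f(t)-F\,G_{t\log t}*\rho f_0}_{L^1_vL^p_x}=O\Big((t\log t)^{-q}\,\frac{\log\log t}{\log t}\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The Taylor remainders in the proof of Lemma \ref{lem:taylor} give
\[
\mathcal E_J(\tau)\lesssim\tau\int\min\{1,|y|^2\tau^{-1/s}\}|J-H_a|\d y\quad\text{or}\quad\mathcal E_J(\tau)\lesssim\int\min\{|y|^2,|y|^3\tau^{-1/2}\}|J-H_a|\d y,
\]
for $s<1$ and $s=1$ respectively. In the first bound, the linear term drops out by symmetry. Using \eqref{eq:stabletail} when $s<1$, we see that $\mathcal E_J$ is bounded and tends to $0$ at infinity. By \eqref{eq:EJ}, $\mathcal E(t)\to0$. So Proposition \ref{prop:macro} applies with some $\omega$.

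(b) Let $\theta=t\log t$ and $\omega=\log\log t/\log t$ for $t\ge16$, both extended as constants on $[1,16]$. This pair is admissible. In both cases, for $R\ge1$,
\[
\int_{|y|>R}\bar J\lesssim R^{-2},\qquad\int_{|y|\le R}|y|^4\bar J\lesssim R^2,\qquad\int_{|y|\le R}y\otimes y\,\bar J=4\kappa\log R\ \mathrm{Id}+O(1).
\]
The factor $2$ between the two values of $\kappa$ is $\int_0^\infty e^{-\tau}\tau^2\d\tau$. We expand $G_\theta(\cdot-y)$ to third order for $|y|\le\sqrt\theta$ and use symmetry. This gives $\A G_\theta=(\log\theta)\,\G G_\theta+O(1/\theta)$ in $L^1$. Therefore $\mathcal E(t)\lesssim t\theta^{-1}(1+\log\log t)\lesssim\omega(t)$ for $t\ge16$, and Proposition \ref{prop:macro} applies.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

Let $\ell:=t^{1/(2s)}$. If $\eta$ and $\varphi$ are bounded with compact support, Hölder's inequality gives, for either mixed norm,
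\begin{equation}\label{eq:test}
\Big|\iint\eta(x/\ell)\,\varphi(v)\,(f(t)-Fu(t))\d x\d v\Big|\lesssim t^q\norm{f(t)-Fu(t)}.
\end{equation}
We write $x_t:=x_0+X_t$, so that $(x_t,V_t)$ has law $f(t)$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(a) and of the lower bound in Theorem \ref{thm:light}]
We detect the correction to $Fu$ predicted by Fick's law. In both settings $F$ is centred, (H1) holds with some $k>1$, and $Wf_0\in L^1$. By (H1) with exponent $k-1$, the integral
\[
\mathbf h:=\int_0^\infty P_\sigma(vF)\d\sigma
\]
converges in $L^1$, and $\int\mathbf h=0$. Moreover $\mathbf h\ne0$, because $\sigma^{-1}(\mathbf h-P_\sigma\mathbf h)\to vF$ weakly as $\sigma\to0$. So some component of $\mathbf h$ is not a multiple of $F$. Hence there is a bounded, compactly supported $\varphi$ with $\int\varphi F=0$ and $\int\varphi\,\mathbf h\ne0$. Choose $\eta\in C_c^\infty$ such that
\[
I:=\int G_1\nabla\eta\d x\cdot\int\varphi\,\mathbf h\d v\ne0.
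\]

Put $\varphi_\sigma(w):=\E_w\varphi(V_\sigma)$. For each $\alpha\in(0,k]$ we have $|\varphi_\sigma|\lesssim\min\{1,e^{-c\sigma}W^\alpha\}$. Differentiating $\eta(x_t/\ell)$ along the path and using the Markov property, we get
\[
\ell\,\E[\eta(x_t/\ell)\varphi(V_t)]=\ell\,\E[\eta(x_{t/2}/\ell)\varphi_{t/2}(V_{t/2})]+\int_0^{t/2}\E\big[\nabla\eta(x_{t-\sigma}/\ell)\cdot V_{t-\sigma}\,\varphi_\sigma(V_{t-\sigma})\big]\d\sigma.
\]
The first term on the right tends to $0$, by the bound with $\alpha=1$. In the integral, the law of $V_{t-\sigma}$ differs from $F$ by $O(e^{-ct})$ in $L^1(W\mathrm dv)$. Taking $\alpha=k-1$, we see that the integrand is $O(e^{-c\sigma})$.

For fixed $\sigma$, the upper bound with $p=1$ shows that the law of $(x_{t-\sigma}/\ell,V_{t-\sigma})$ tends to $G_1\otimes F$ in total variation. The variables $V_{t-\sigma}$ are uniformly integrable as $t\to\infty$. So the integrand tends to $\int G_1\nabla\eta\cdot\int\varphi\,P_\sigma(vF)$, and dominated convergence gives
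\[
\ell\,\E[\eta(x_t/\ell)\varphi(V_t)]\longrightarrow I.
\]
Since $\int\varphi F=0$, the left side of \eqref{eq:test} is asymptotic to $|I|\,t^{-1/(2s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
Fix a probability density $g\in C_c^\infty$ and a unit vector $\mathbf e$. For large $t$, take $f_0:=g(x)\,g(v-\ell\mathbf e)$, so that $\NN(f_0)\lesssim\ell^\nu=t^\gamma$. Let $t_1:=(\log t)^2$. By (H1), $\norm{f(t_1)}_\nu\lesssim1+e^{-ct_1}\ell^\nu\lesssim1$. Theorem \ref{thm:main}, applied from time $t_1$, gives
\[
\norm{f(t)-F\,G_{t-t_1}\rho f(t_1)}_{L^1}\longrightarrow0.
\]

In case (I), $x_{t_1}=x_0+\min\{\mathsf t,t_1\}V_0+X'$, where $\mathsf t$ is the first jump time and $X'$ is a displacement at equilibrium. In cases (II), (III), $x_{t_1}=x_0+(1-e^{-t_1})V_0+X'$, where $X'$ is the displacement starting from velocity $0$. As $\nu\le1$, summing over unit time intervals gives $\E|X'|^\nu\lesssim t_1=o(\ell^\nu)$. Hence the law of $x_{t_1}/\ell$ converges weakly to a probability measure $\pi\neq\delta_0$, namely the law of $\mathsf t\mathbf e$ or $\delta_{\mathbf e}$. Consequently
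\[
\ell^d(f-Fu)(t,\ell x,v)\longrightarrow F(v)\,(G_1*\pi-G_1)(x)\qquad\text{in }L^1,
\]
and the limit is not zero. With suitable $\eta$ and $\varphi$, \eqref{eq:test} gives $\norm{f(t)-Fu(t)}\gtrsim t^{-q}$.

Thus the norm of $D_t$, on the Banach space defined by $\NN$, is at least $c\,t^{-q-\gamma}$ for large $t$. By the uniform boundedness principle, there is $f_0$ in this space for which $\Lambda(n)n^{q+\gamma}\norm{D_nf_0}$ is unbounded. The same is true of its positive part or of its negative part, which we normalise to have mass one.
\end{proof}

\end{document}
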